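\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Shorter intervals containing two primes and an almost-prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard found two primes and an integer with at most 31 prime factors in infinitely many intervals of length $10^8$. The best length now reported for three primes is $20370$. We prove that infinitely many intervals of length $13550$ contain two primes and a third integer with at most two prime factors. The length drops to $3670$ if three prime factors are allowed, to $1908$ for four, and to $246$ for twenty-six. We use no information on primes in progressions beyond the Bombieri--Vinogradov range.
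\end{abstract}
\maketitle

\section{Introduction}
This paper concerns how tightly primes can cluster. Write $p_n$ for the $n^{\text{th}}$ prime, and put
\begin{equation}
H_m=\liminf_n\,(p_{n+m}-p_n).
\end{equation}
The prime $k$-tuples conjecture predicts that $H_1=2$ and $H_2=6$.

Building on the work of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}, Zhang \cite{Zhang} proved that $H_1<7\cdot10^7$. His argument does not yield a third prime, which led to the study of intervals containing two primes and an almost-prime. Pintz \cite{Pintz} obtained such intervals with an unspecified number of prime factors. Maynard \cite{MaynardII} gave an explicit result, with length $10^8$ and at most 31 prime factors.

The multidimensional sieve of Maynard \cite{Maynard} and Tao then showed that every $H_m$ is finite, and the Polymath project \cite{Polymath} obtained
\begin{equation}
H_1\le246,\qquad H_2\le398130.
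\end{equation}
Both bounds have recently been lowered. Stadlmann \cite{Stadlmann} proved $H_1\le240$, and smaller values have been announced in other preprints. Roeling \cite{Roeling} and Lewulis \cite{Lewulis} improved the second bound, the latter to $H_2\le31140$. Lewulis also reports a preprint of Kapila, which we know only from that report, giving
\begin{equation}
H_2\le20370.
\end{equation}

So the known lengths for two and for three primes differ by about two orders of magnitude. As far as we know, no length below the three-prime record has been obtained by allowing the third number 31 or fewer prime factors. We show that allowing just two prime factors already shortens the interval by a third, and that 26 prime factors bring it down to $246$.

\section{Main result}
Throughout, prime factors are counted with multiplicity, and $\Omega(n)$ denotes their number.

\begin{thrm}\label{thrm:Main}
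For each column of the table below, there are infinitely many integers $n$ such that $[n,n+H]$ contains two primes and a third integer with at most $r$ prime factors.
\[
\begin{array}{c|cccccc}
r&2&3&4&10&15&26\\\hline
H&13550&3670&1908&572&310&246\\
k&1520&480&270&101&61&
\end{array}
\]
In the first five cases, three such integers occur in infinitely many translates of any admissible $k$-tuple.
\end{thrm}

The first three columns come from a general criterion. Let $\mathcal R_k=\{t\in[0,\infty)^k:\sum t_i\le1\}$. For $0\le\vartheta<1$ put
\[
M_{k,\vartheta}=\sup_F\frac{\sum_{l=1}^k\int_{(1-\vartheta)\mathcal R_{k-1}}G_l^2}{\int F^2},\qquad G_l=\int_0^\infty F\,dt_l,
\]
where $F\ne0$ is square-integrable and supported on $(1+\vartheta)\mathcal R_k$. Write $M_k=M_{k,0}$. By \cite{Maynard}, an admissible $k$-tuple captures two primes infinitely often if $M_k>4$, and three if $M_k>8$.

\begin{thrm}\label{thrm:Criterion}
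Let $m_2=7.105$, $m_3=5.98$ and $m_4=5.42$. Suppose that $r\in\{2,3,4\}$, that $M_k\ge m_r$, and that $\{h_1,\dots,h_k\}$ is admissible. Then for infinitely many $n$, two of the $n+h_i$ are prime and a third has at most $r$ prime factors.
\end{thrm}

To prove this we attach a Selberg upper bound weight to each $n+h_i$ and add up these weights. The variance of the sum under the Maynard--Tao measure involves no primes, so it can be estimated using moduli almost as large as $n$, and it is small. A fixed share of the mean comes from entries with at most $r$ prime factors. Such entries therefore cannot be missing too often. The work lies in handling third and fourth order correlations of sieve weights, and in controlling the shape of a near-extremal $F$.

Several ingredients are borrowed. Second moments under the Maynard--Tao measure were used by Banks, Freiberg and Maynard \cite{BFM}. The spare level in sums without primes is also what drives the enlarged simplex of \cite{Polymath}. Higher correlations of Selberg weights were studied in \cite{GY} and \cite{GKM}, and sieve sums over products of primes in \cite{GGPY}. The last three columns of Theorem \ref{thrm:Main} use the divisor function weighting of \cite{MaynardII}, which goes back to Selberg and Heath-Brown \cite{HB}, and which Li and Pan \cite{LiPan} combined with the multidimensional sieve.

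\section{Proof of Theorems \ref{thrm:Main} and \ref{thrm:Criterion}}
Fix an admissible set $\{h_1,\dots,h_k\}$ and let $N$ be large. Put
\[
R=N^{1/4},\qquad W=\prod_{p\le\log\log\log N}p^2,\qquad \mathcal B=\frac{\phi(W)}{W}\log R,
\]
and choose $n_0$ with every $n_0+h_i$ coprime to $W$. For a function $Y$ of $n$ we write
\[
\E Y=\frac{W\mathcal B^k}{N}\sum_{\substack{N\le n<2N\\ n\equiv n_0\ (\mathrm{mod}\ W)}}Y(n).
\]
Let $X(n)$ be the number of primes among $n+h_1,\dots,n+h_k$. Implied constants may depend on $k$, and $x_+=\max(x,0)$.

We shall construct real functions $\nu,\nu_1,\dots,\nu_k,\lambda$ such that
\begin{equation}\label{eq:AtPrimes}
\lambda(n+h_l)=1\quad\text{and}\quad\nu_l(n)=\nu(n)\qquad\text{whenever $n+h_l$ is prime.}
\end{equation}
Given these, define
\[
\beta=\sum_{l=1}^k\lambda(n+h_l)^2\nu_l,\qquad Z=\sum_{l:\ \Omega(n+h_l)>r}\lambda(n+h_l)^2\Bigl(\frac{\nu+\nu_l}2\Bigr)^2.
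\]
For constants $\eta>0$ and $c\ge2+\eta$, we study
\begin{equation}\label{eq:S}
S=\E\Bigl((c-2-\eta)(X-1)\nu^2-Z-\frac{(\beta-c\nu)^2}{4\eta}\Bigr).
\end{equation}
The summand is at most $0$ if $X\le1$. Suppose that $X=2$ and that every other entry has more than $r$ prime factors. Then $\beta\nu\le2\nu^2+Z$ by \eqref{eq:AtPrimes}, so
\[
\frac{(\beta-c\nu)^2}{4\eta}\ge(c\nu-\beta)\nu-\eta\nu^2\ge(c-2-\eta)\nu^2-Z,
\]
and again the summand is at most $0$. Theorem \ref{thrm:Criterion} thus follows if $S>0$ for all large $N$. The required estimates are as follows.

\begin{prpstn}\label{prpstn:Moments}
Let $r\in\{2,3,4\}$, suppose that $M_k\ge m_r$, and put $a=M_k/4$. Let
\[
(\gamma_2,\gamma_3,\gamma_4)=(3.4919,\,5.766,\,6.76),\qquad(\kappa_2,\kappa_3,\kappa_4)=(0.09,\,0.36,\,0.63).
\]
For each $\epsilon>0$ there are constants $0\le v\le u\le1$ with $(4a-1)^2u^2\le2v+\epsilon$, and functions satisfying \eqref{eq:AtPrimes}, such that for large $N$
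\begin{align*}
\E\nu^2&=1+O(\epsilon),\qquad \E X\nu^2=a+O(\epsilon),\qquad \E\beta\nu=8a(1-u)+O(\epsilon),\\
\E\beta^2&\le64a^2(1-u)^2+6a+1+O(\epsilon),\\
\E Z&\le8a\bigl(1-\tfrac12u-(\tfrac12-\kappa_r)v\bigr)-\gamma_ra+O(\epsilon).
\end{align*}
\end{prpstn}

\begin{prpstn}\label{prpstn:Mk}
We have $M_{1520}\ge7.105$, $M_{480}\ge5.98$ and $M_{270}\ge5.42$.
\end{prpstn}

\begin{prpstn}\label{prpstn:Divisor}
Let $h_0$ be an integer distinct from $h_1,\dots,h_k$. Let $0\le\vartheta<1$, $0<\delta<1$ and $\sigma=(1-\vartheta)/2$. Let $m(n)$ be the largest divisor of $n+h_0$ coprime to $W$, and let $T(n)$ count the square-free divisors of $m(n)$ up to $m(n)^\sigma$. Suppose that $T_0>0$ satisfies
\begin{equation}\label{eq:DivisorCondition}
\frac{(1-\delta)M_{k,\vartheta}}4-1>\frac{1+6\sigma/\delta}{T_0}.
\end{equation}
Then for large $N$ there is an $n\equiv n_0\pmod W$ in $[N,2N)$ with $m(n)$ square-free and $X(n)>1+T(n)/T_0$.
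\end{prpstn}

We first deduce Theorem \ref{thrm:Criterion}. We have $M_k\le\frac k{k-1}\log k$ by \cite[Corollary 37]{Polymath}. So if $M_k\ge8$ we may pass to a subset of size $1520$, for which $7.105\le M_{1520}<8$. Hence we may assume that $m_r/4\le a<2$. Put
\[
b=a-1,\quad V=6a+1,\quad c_0=8a(1-u),\quad\eta=\frac12\sqrt{\frac V{b(1-b)}},\quad c=c_0+2\eta b.
\]
The conditions on $u$ and $v$ give $u\le2/(4a-1)^2+O(\epsilon)$, so $c_0>9$. Also $\eta(1-2b)<1$, so $c\ge2+\eta$. By Proposition \ref{prpstn:Moments}, $\E(\beta-c\nu)^2\le V+(c-c_0)^2+O(\epsilon)$. Therefore
\begin{equation}
S\ge b(c_0-2)-\E Z-\sqrt{b(1-b)V}+O(\epsilon)\ge\Phi_r(a)-\Delta_r+O(\epsilon),
\end{equation}
where
\begin{align*}
\Phi_r(a)&=\gamma_ra-2(a-1)-8a(2-a)-\sqrt{(a-1)(2-a)(6a+1)},\\
\Delta_r&=8a\bigl((a-\tfrac32)u-(\tfrac12-\kappa_r)v\bigr).
\end{align*}
For $r=2,3$ we insert the lower bound for $v$ and maximize over $u\ge0$. This gives
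\[
\Delta_r\le\frac{8a(a-\frac32)_+^2}{(1-2\kappa_r)(4a-1)^2}+O(\epsilon).
\]
For $r=4$ we use $v\le u$ to get $\Delta_4\le8a(a-1.37)u$. Thus, up to $O(\epsilon)$,
\begin{equation}\label{eq:Delta}
\Delta_2\le0.47(a-\tfrac32)^2,\qquad\Delta_3\le2(a-\tfrac32)_+^2,\qquad\Delta_4\le2(a-1.37)_+.
\end{equation}
At $a=m_r/4$, for $r=2,3,4$ in turn, $\Phi_r(a)$ exceeds $0.047$, $0.011$ and $0.012$, while the bounds \eqref{eq:Delta} are at most $0.036$, $0$ and $0$. On $[m_r/4,2)$ the polynomial part of $\Phi_r$ has slope greater than $10$, while the square root and the bounds \eqref{eq:Delta} each have slope at most $2$. So $S>0$ when $\epsilon$ is small, which proves Theorem \ref{thrm:Criterion}.

We turn to Theorem \ref{thrm:Main}. The first $k$ primes greater than $k$ form an admissible set. For $k=1520$, $480$ and $270$ the diameters are
\[
p_{1760}-p_{241}=15073-1523,\quad p_{572}-p_{93}=4157-487,\quad p_{327}-p_{58}=2179-271.
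\]
With Theorem \ref{thrm:Criterion} and Proposition \ref{prpstn:Mk}, this gives the first three columns.

For the others we use three lower bounds from \cite{Polymath}. The first two are in its table of Krylov subspace bounds, and the third is in its Theorem 27. With them, \eqref{eq:DivisorCondition} holds in each row below.
\[
\begin{array}{ccc|cc|cc}
k&\vartheta&M_{k,\vartheta}\ge&\delta&T_0&\text{left side}>&\text{right side}<\\\hline
100&0&4.46424&0.052&2^{10}&0.0580&0.0574\\
60&0&4.09101&0.011&2^{15}&0.0115&0.0084\\
50&1/25&4.0043&0.0005&2^{24}&0.00057&0.00035
\end{array}
\]
Proposition \ref{prpstn:Divisor} then gives either three primes, or two primes together with a square-free $m(n)$ for which $T(n)<T_0$.

In the first two rows we take $\{h_0,\dots,h_k\}$ admissible and $n_0+h_0$ coprime to $W$, so that $m(n)=n+h_0$. Here $\sigma=1/2$ and $T(n)=2^{\Omega(m(n))-1}$, so $\Omega(n+h_0)$ is at most $10$ or $15$ respectively. There are admissible sets of $101$ and $61$ elements with diameters $572$ and $310$ \cite{Tables}. This gives the next two columns.

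In the last row we use Engelsma's admissible 50-tuple (see \cite{Polymath})
\begin{gather*}
0,4,6,16,30,34,36,46,48,58,60,64,70,78,84,88,90,94,100,106,\\
108,114,118,126,130,136,144,148,150,156,160,168,174,178,184,\\
190,196,198,204,210,214,216,220,226,228,234,238,240,244,246,
\end{gather*}
and $h_0=3$. Every odd prime up to $51$ divides $h-3$ for one of
\[
h=48,\ 94,\ 36,\ 88,\ 60,\ 118,\ 90,\ 34,\ 114,\ 126,\ 46,\ 144.
\]
So adding $h_0$ preserves admissibility at all odd primes. We may thus choose $n_0\equiv3\pmod4$ in such a way that $m(n)=(n+3)/2$.

Now $\sigma=12/25$. Suppose that a product $m_0$ of $26$ distinct primes divides $m(n)$. If one of these primes $p$ is at least $m_0^{1/25}$, then half of the $2^{25}$ divisors of $m_0/p$ are at most $m_0^{\sigma}$. Otherwise every product of at most $12$ of the primes is at most $m_0^\sigma$, and there are more than $\sum_{j\le12}\binom{25}j=2^{24}$ such products. In both cases $T(n)\ge T_0$. Hence $T(n)<T_0$ forces $\Omega(n+3)\le26$, and Theorem \ref{thrm:Main} follows.

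One would most like to have $r=2$ as soon as $M_k>4$. We have not been able to prove this, and our argument does not improve the bound for $H_2$. The obstacle is that integers with at most two prime factors carry only about $3.49/8$ of the mass of our Selberg weight. The constants are also not optimal. Any narrower admissible tuple, or better lower bound for $M_k$, can be inserted directly into the argument above.

\section{Lemmas}
Our weights are built from
\[
s_t(m)=\sum_{\substack{d\mid m,\ d\le R^t\\(d,W)=1}}\mu(d),\qquad\text{so that}\quad\int_0^\infty f(t)s_t(m)\,dt=\sum_{\substack{d\mid m\\(d,W)=1}}\mu(d)\int_{\log_Rd}^\infty f.
\]
We begin with a general asymptotic formula, proved by the Fourier method of \cite[Lemma 30]{Polymath}.

Let $J$ be a disjoint union of finite sets $J_1,\dots,J_k$. Give each $j\in J$ a sign $e_j$, with at least one minus sign in each $J_i$. For $\Psi$ smooth and compactly supported on $[0,\infty)^J$, put
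\[
D_\Psi(n)=\sum_{(d_j)}\Psi\bigl((\log_Rd_j)_{j\in J}\bigr)\prod_{j\in J}e_j^{\Omega(d_j)},
\]
where for $j\in J_i$ the variable $d_j$ runs over the square-free divisors of $n+h_i$ coprime to $W$. Extending $\Psi$ smoothly, we can write $\Psi(t)=\int\widehat\Psi(\xi)\exp(-\sum w_jt_j)\,d\xi$, with $w_j=1+\mathrm i\xi_j$ and $\widehat\Psi$ rapidly decreasing. With $w_I=\sum_{j\in I}w_j$ and $e_I=\prod_{j\in I}e_j$, let
\[
\mathcal C(\Psi)=\int\widehat\Psi(\xi)\prod_i\prod_{\emptyset\ne I\subseteq J_i}w_I^{-e_I}\,d\xi.
\]
If $m$ is a product of primes $q_1,\dots,q_j$, put $\alpha(m)=(8\log q_i/\log N)_{i\le j}$. On $\{\alpha\in(0,\infty)^j:\sum\alpha_i=8\}$ we use the measure
\[
d\mathfrak m=\frac8{j!}\,\frac{d\alpha_1\cdots d\alpha_{j-1}}{\alpha_1\cdots\alpha_j},
\]
which is a unit point mass when $j=1$.

\begin{lmm}\label{lmm:Sieve}
(i) If $\sum t_j<4$ on the support of $\Psi$, then $\E D_\Psi\to\mathcal C(\Psi)$ as $N\to\infty$.

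(ii) Omit the set $J_l$ from $J$. Let $\Psi_\alpha$ depend smoothly and symmetrically on $\alpha\in(0,\infty)^j$, and vanish for $\alpha$ outside a compact set. Suppose that every $\Psi_\alpha$ is supported in one compact set on which the sum of the variables is less than $2$. Then
\[
\E\bigl(\mathbf 1_{\Omega(n+h_l)=j}D_{\Psi_{\alpha(n+h_l)}}\bigr)\to\frac14\int\mathcal C(\Psi_\alpha)\,d\mathfrak m(\alpha).
\]
\end{lmm}

\begin{proof}
(i) Divisors attached to different $h_i$ must be coprime. Subject to this, the number of $n$ is $N/(Wq)+O(1)$, where $q$ is the least common multiple of the $d_j$. By the support condition, the errors total $O(N^{1-\epsilon})$ for some $\epsilon>0$. The main term of $\E D_\Psi$ is
\[
\mathcal B^k\int\widehat\Psi(\xi)\prod_{p\nmid W}\Bigl(1+\sum_i\sum_{\emptyset\ne I\subseteq J_i}\frac{e_I}{p^{1+w_I/\log R}}\Bigr)d\xi.
\]
The product is always $(\log N)^{O(1)}$ in size at most, so we may restrict to $|\xi|\le\sqrt{\log N}$. In that range
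\[
\prod_{p\nmid W}(1-p^{-1-w_I/\log R})^{-1}=(1+o(1))\frac{\mathcal B}{w_I}.
\]
Since $\sum_{p\nmid W}p^{-2}=o(1)$, our product equals $(1+o(1))\prod_i\prod_I(\mathcal B/w_I)^{e_I}$. For each $i$ we have $\sum_Ie_I=\prod_{j\in J_i}(1+e_j)-1=-1$, which gives (i).

(ii) Now $m=n+h_l$ lies in a reduced class modulo $Wq\le N^{1/2-\epsilon}$, and its prime factors exceed $N^\epsilon$. Those $m$ with a repeated factor are negligible. We use the Bombieri--Vinogradov theorem and its extension to convolutions \cite{Motohashi}, \cite[Theorem 0]{BFI}, in the following form. Count the products $q_1\cdots q_j\le x$ of primes lying in prescribed subintervals of $[N^\epsilon,3N]$, where $x\le3N$. Then the largest discrepancies in reduced classes, summed over moduli up to $N^{1/2-\epsilon}$, total $O_A(N(\log N)^{-A})$, uniformly in $x$ and the intervals.

Partial summation inserts the smooth dependence on $\alpha$. Each modulus occurs at most $\tau(q)^{O(1)}$ times, and this is absorbed by Cauchy's inequality and the trivial bound. The condition $(m,q)=1$ can be dropped from the main term with a power saving. We are left with the sum in (i), with $\phi(q)$ in place of $q$, which changes the Euler factors by $O(p^{-2})$. Thus our average is
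\[
\frac{\log R}N\sum_{\substack{N\le m<2N\\\Omega(m)=j}}\mathcal C(\Psi_{\alpha(m)})+o(1),
\]
and the prime number theorem completes the proof.
\end{proof}

To evaluate $\mathcal C(\Psi)$, note that a factor $w_j$ acts on $\Psi$ as $-\partial/\partial t_j$. A factor $1/w_I$ adds a common variable to all the $t_j$ with $j\in I$, and integrates it over $[0,\infty)$. At the end one sets $t=0$. Different entries $n+h_i$ act on separate variables, so it suffices to describe one entry. We write $\mathcal C_j(f_1,\dots,f_j)$ for the contribution of an entry $m$ carrying the weight $\prod_{i\le j}\int f_i(t)s_t(m)\,dt$.

\begin{lmm}\label{lmm:Kernels}
We have $\mathcal C_2(f_1,f_2)=\int f_1f_2$. Let $f,g$ be smooth, compactly supported, non-negative and non-increasing on $[0,\infty)$. Put $\Gamma(z)=\int_0^\infty g(x)g(x+z)\,dx$, $\chi=\Gamma+\frac12g*g$ and
\[
K(t,t')=\tfrac38\chi(|t-t'|)+\tfrac58\chi(t+t')+\tfrac14\bigl(\Gamma(|t-t'|)-\Gamma(t+t')\bigr).
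\]
Then
\[
\mathcal C_3(g,g,f)=\int\chi f,\qquad\mathcal C_4(g,g,f,f)\le\iint K(t,t')f(t)f(t')\,dt\,dt'.
\]
The functions $\chi$ and $K$ formed from $g_0=2\cdot\mathbf 1_{[0,1/2]}$ satisfy
\[
\chi(t)=2(1-t)_+,\qquad K(t,t')\le\chi(|t-t'|),\qquad\iint K(t,t')g_0(t)g_0(t')\,dt\,dt'=\tfrac32.
\]
\end{lmm}

\begin{proof}
The factors $w_I$ with $|I|=1$ turn $\int_t^\infty f_i$ back into $f_i$. What remains is $1/w_{12}$ for $j=2$. For $j=3$ it is
\[
\frac{w_{123}}{w_{12}w_{13}w_{23}}=\frac12\Bigl(\frac1{w_{12}w_{13}}+\frac1{w_{12}w_{23}}+\frac1{w_{13}w_{23}}\Bigr).
\]
These give the formulae for $\mathcal C_2$ and $\mathcal C_3$. For $j=4$, put $w=w_{1234}$. Clearing denominators verifies the identity
\[
\frac{\prod_i(w-w_i)}{w\prod_{i<i'}w_{ii'}}=\frac3{16}\sum_i\prod_{i'\ne i}\frac1{w_{ii'}}+\frac5{16}\sideset{}{^*}\sum\frac w{w_{13}w_{14}w_{23}w_{24}}-\frac18\sideset{}{^*}\sum\frac{w_1w_2+w_3w_4}{w\,w_{13}w_{14}w_{23}w_{24}}.
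\]
Here $\sum^*$ runs over the three splittings of $\{1,2,3,4\}$ into pairs, and the term shown belongs to $12|34$. Each term of the last sum gives the integral of a product of two derivatives and two undifferentiated functions. This is non-negative, so we may discard that sum for an upper bound.

Take $f_1=f_2=g$ and $f_3=f_4=f$. The first sum gives the symmetric kernel $2\Gamma(t+t')+(g*g)(|t-t'|)$. In the second sum, for $12|34$ we write $w=w_{13}+w_{24}$ and obtain
\[
2\iiint g(x)f(x+y)g(y+z)f(z)\,dx\,dy\,dz,
\]
whose symmetric kernel is $(g*g)(t+t')$. For $13|24$ we write $w=w_{14}+w_{23}$ and obtain
\[
2\iiint g(x)g(x+y)f(y+z)f(z)\,dx\,dy\,dz,
\]
whose symmetric kernel is $\Gamma(|t-t'|)$. The splitting $14|23$ gives the same. Adding these with their coefficients gives $K$.

For $g_0$ we have $\Gamma(z)=2(1-2z)_+$ and $(g_0*g_0)(z)=4\min(z,1-z)_+$, which gives $\chi$. The bound for $K$ holds because $5\chi-2\Gamma$ is non-increasing. Finally, for $t,t'$ uniform on $[0,1/2]$, the means of $\chi(|t-t'|)$, $\chi(t+t')$, $\Gamma(|t-t'|)$ and $\Gamma(t+t')$ are $5/3$, $1$, $4/3$ and $1/3$.
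\end{proof}

Next we measure how much of the Selberg weight falls on almost-primes. Let $\mathcal A_r$ be the set of $\alpha$ with sum $8$ that have at most $r$ coordinates, at most two of them less than $1$. With $I$ running over all sets of coordinates, put
\[
s_t(\alpha)=\sum_{\alpha_I\le2t}(-1)^{|I|},\qquad\lambda_0(\alpha)=\int g_0(t)s_t(\alpha)\,dt=\sum_I(-1)^{|I|}(1-\alpha_I)_+.
\]

\begin{lmm}\label{lmm:Mass}
Let $(C_2,C_3,C_4)=(1.34,\,4.3,\,6.6)$. For $r\in\{2,3,4\}$ and $0\le t<1$,
\[
\int_{\mathcal A_r}\lambda_0(\alpha)^2s_t(\alpha)\,d\mathfrak m\ge\gamma_r-2C_rt^2.
\]
\end{lmm}

\begin{proof}
Let $b_j(z)$ be the integral of $1/(j!\,\alpha_1\cdots\alpha_j)$ over $\sum\alpha_i=z$ with all $\alpha_i\ge1$. Then $b_1(z)=1/z$, and by symmetry $zb_{j+1}(z)=\int_j^{z-1}b_j$. So for $z\ge3$,
\[
zb_2(z)=\log(z-1),\qquad zb_3(z)=\tfrac12\log^2(z-1)+\mathrm{Li}_2\Bigl(\frac1{z-1}\Bigr)-\frac{\pi^2}{12}.
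\]
In particular $8b_2(8)>1.9459$, $8b_3(8)>1.2191$ and $8b_4(8)=\int_3^7b_3>0.299$. Put $P_j=b_1+\dots+b_j$, with $P_j=0$ for $j\le0$.

If no coordinate is less than $1$ then $\lambda_0=1$. If there is one such coordinate $x$ then $\lambda_0=x$, and if there are two, $x$ and $y$, then $\lambda_0=(x+y-1)_+$. Hence $\int_{\mathcal A_r}\lambda_0^2\,d\mathfrak m$ equals
\[
8P_r(8)+8\int_0^1xP_{r-1}(8-x)\,dx+4\int_0^1\!\!\int_0^1\frac{(x+y-1)_+^2}{xy}P_{r-2}(8-x-y)\,dx\,dy.
\]
We have $8\int_0^1xb_1(8-x)\,dx=64\log\frac87-8>0.546$. On $[7,8]$ we have $b_2\ge b_2(8)>0.2432$ and $b_3\ge b_3(7)>0.1367$. On $[6,7]$ we have $b_1\ge1/7$ and $b_2\ge b_2(7)>0.2559$. The double integral without the factor $P_{r-2}$ equals $\pi^2/6-3/2$. Together these give $\int_{\mathcal A_r}\lambda_0^2\,d\mathfrak m\ge\gamma_r$.

At most three coordinates are at most $2t$, so $s_t(\alpha)\ge1-\#\{i:\alpha_i\le2t\}$. Also $\lambda_0\le\prod\min(1,\alpha_i)$ on $\mathcal A_r$. Mark a coordinate $x\le2t$. The others have sum at least $6$, and we split according to whether none, one or two of them are less than $1$. The $P_j$ are decreasing in the ranges that occur, so
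\[
\int_{\mathcal A_r}\lambda_0^2\,\#\{i:\alpha_i\le2t\}\,d\mathfrak m\le\bigl(8P_{r-1}(6)+4P_{r-2}(5)+P_{r-3}(4)\bigr)\int_0^{2t}x\,dx\le2C_rt^2.\qedhere
\]
\end{proof}

The last lemma describes near-extremal functions. Let $F\ge0$ be symmetric and supported on $\mathcal R_k$. Write $F_t(s)=F(s,t)$ for $s\in\mathcal R_{k-1}$, and $G=\int F_t\,dt$. Let $\av{\cdot}$ denote the mean over $(s,t,t')$ with respect to the probability density $F_t(s)F_{t'}(s)/\|G\|^2$. Norms and inner products $(\cdot,\cdot)$ are those of $L^2$. Put
\[
u=\av t,\qquad v=\tfrac12\av{|t-t'|},\qquad\text{so that}\quad0\le v\le u\le1.
\]

\begin{lmm}\label{lmm:Extremal}
Let $M=M_k>1$. There is a sequence of smooth, symmetric, non-negative functions $F$ on $[0,\infty)^k$, non-increasing in each variable and supported in $\sum t_i<1$, with $\|F\|=1$ and $k\|G\|^2\to M$. Along this sequence, up to errors $o(1)$,
\[
(M-1)^2u^2\le2v,\qquad(\sqrt{2M}-1)^2\av{t^2}\le2v,\qquad\Bigl\|\int tF_t\,dt\Bigr\|^2\le\frac uM\|G\|^2.
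\]
\end{lmm}

\begin{proof}
As in \cite{Polymath}, the operator $\mathcal LF=\sum_lG_l$ on $L^2(\mathcal R_k)$ is positive semi-definite with norm $M$. It preserves the class of symmetric, non-negative, non-increasing functions. For bounded $f$ of norm $1$,
\[
(\mathcal Lf,f)^j\le(\mathcal L^jf,f)\le\|f\|_\infty^2(\mathcal L^j1,1).
\]
So $(\mathcal L^j1,1)^{1/j}\to M$. The sequence $(\mathcal L^j1,1)$ is log-convex, so the Rayleigh quotients of $\mathcal L^j1$ tend to $M$. Extend $\mathcal L^j1$ by zero, and average $(\mathcal L^j1)(t+z)$ against a smooth symmetric bump supported on small $z\in(0,\infty)^k$. Normalizing gives the required sequence. The remainder $E=MF-\mathcal LF$ satisfies $\|E\|^2\le M(E,F)=o(1)$.

Put $y=1-\sum s_i$, $x=y-t$ and $x'=y-t'$. The slice $F_t$ is supported on $(1-t)\mathcal R_{k-1}$. By scaling, its Rayleigh quotient is at most $(1-t)M_{k-1}$. Moreover $M_{k-1}\le M$, as one sees by confining a variable to a short interval. Pairing $MF=\mathcal LF+E$ with $F_t$ on this slice therefore gives
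\begin{equation}\label{eq:Slice}
Mt\|F_t\|^2\le(G+E_t,F_t).
\end{equation}
Multiplying by $t$ and integrating, we get $M\int t^2\|F_t\|^2dt\le u\|G\|^2+o(1)$. The third claim follows by Cauchy's inequality on $[0,1]$.

Since $F_t$ is supported on $y>t$, \eqref{eq:Slice} also gives $Mt\|F_t\|\le\|G\mathbf 1_{y>t}\|+\|E_t\|$. Hence
\[
Mt\,(G,F_t)\le\|G\mathbf 1_{y>t}\|^2+\|G\|\,\|E_t\|.
\]
Integrating against $dt$ and $t\,dt$ gives $M\av t\le\av y+o(1)$ and $2M\av{t^2}\le\av{y^2}+o(1)$. As $y=x+t$, we deduce, using Minkowski's inequality in the second case, that
\begin{equation}\label{eq:ByX}
(M-1)u\le\av x+o(1),\qquad(\sqrt{2M}-1)^2\av{t^2}\le\av{x^2}+o(1).
\end{equation}

Finally, for $0\le z\le1$ let $F^z$ be the restriction of $F$ to $(1-z)\mathcal R_k$, and let $G^z=\int F^z_t\,dt$. Uniformly in $z$,
\[
k\|G^z\|^2\le(1-z)M\|F^z\|^2=(1-z)(MF,F^z)=(1-z)k(G,G^z)+o(1).
\]
In terms of our probability measure, this says that $z\,\mathbb P(x>z)\le\mathbb P(x>z\ge x')+o(1)$. Integrating over $z$ gives $\frac12\av{x^2}\le v+o(1)$. With \eqref{eq:ByX} this proves the first two claims.
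\end{proof}

\section{Proof of Propositions \ref{prpstn:Moments}, \ref{prpstn:Mk} and \ref{prpstn:Divisor}}

\begin{proof}[Proof of Proposition \ref{prpstn:Moments}]
Take $F$ from Lemma \ref{lmm:Extremal}, with $M=4a$. Let $g\ge0$ be smooth, non-increasing and supported on $[0,1/2]$, with $\int g=1$. Set
\[
\nu=\int F(t)\prod_is_{t_i}(n+h_i)\,dt,\qquad\nu_l=\int F(t)\prod_{i\ne l}s_{t_i}(n+h_i)\,dt,
\]
and $\lambda(m)=\int g(t)s_t(m)\,dt$. Then \eqref{eq:AtPrimes} holds. We write $\lambda_l=\lambda(n+h_l)$. Each product below has two factors $\nu$ or $\nu_l$ and at most four factors $\lambda$, so the support conditions of Lemma \ref{lmm:Sieve} are met.

As $g\to g_0$ in $L^2$, the functions $\chi$ and $K$ converge uniformly. We suppress errors that become arbitrarily small when $g$ is close to $g_0$, $F$ is far along its sequence, and $N$ is large. Lemmas \ref{lmm:Sieve} and \ref{lmm:Kernels} give at once
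\[
\E\nu^2=1,\qquad\E X\nu^2=\tfrac14k\|G\|^2=a,\qquad\E\beta\nu=M\av{\chi(t)}=8a(1-u).
\]

The diagonal terms of $\E\beta^2$ contribute $M\mathcal C_4(g,g,g,g)\le\frac32M=6a$. For $l\ne i$, the symmetry of $F$ gives
\[
\E\lambda_l^2\lambda_i^2\nu_l\nu_i=\int\chi(t_l)\chi(t_i)G_lG_i\,dt=\Bigl\|\iint\chi(t_l)F\,dt_l\,dt_i\Bigr\|^2.
\]
The function $\int\chi(t_l)F\,dt_l$ is supported on $\mathcal R_{k-1}$, and $M_{k-1}\le M$. Summing over $i$ and then $l$, and using Lemma \ref{lmm:Extremal}, we bound the off-diagonal terms by
\[
4Mk\Bigl\|G-\int tF_t\,dt\Bigr\|^2\le4M^2\Bigl(1-2u+\frac uM\Bigr)\le4M^2(1-u)^2+1.
\]
This is the stated bound for $\E\beta^2$.

It remains to treat $Z$. Without the restriction on $\Omega$, Lemma \ref{lmm:Kernels} gives
\begin{equation}\label{eq:Total}
\sum_l\E\lambda_l^2\Bigl(\frac{\nu+\nu_l}2\Bigr)^2\le\frac M4\av{\chi(|t-t'|)+2\chi(t)+2}=8a\Bigl(1-\frac u2-\frac v2\Bigr).
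\end{equation}
Let $0\le\varphi\le1$ be a smooth symmetric function on the vectors $\alpha$ with at most $r$ coordinates, compactly supported away from the faces $\alpha_i=0$. We have $(\nu+\nu_l)^2/4\ge\max(0,\nu\nu_l)$. So by Lemma \ref{lmm:Sieve}(ii), the terms of \eqref{eq:Total} with $\Omega(n+h_l)\le r$ contribute at least
\[
\sum_l\E\,\varphi(\alpha(n+h_l))\lambda_l^2\nu\nu_l=a\int\varphi(\alpha)\lambda_0(\alpha)^2\av{s_t(\alpha)}\,d\mathfrak m.
\]
We fix $\varphi$, before choosing $g$, close to the indicator of $\mathcal A_r$ in $L^1(\lambda_0^2\,d\mathfrak m)$. By Lemmas \ref{lmm:Mass} and \ref{lmm:Extremal}, the last expression is then at least
\[
a(\gamma_r-2C_r\av{t^2})\ge\gamma_ra-8av\,\frac{C_r}{2(\sqrt{2m_r}-1)^2}\ge\gamma_ra-8a\kappa_rv.
\]
Subtracting this from \eqref{eq:Total} gives the bound for $\E Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Mk}]
Our test function is a product of reciprocals, as in \cite{Maynard,Polymath,Roeling,Lewulis}. We reduce its analysis to an inequality in one variable. Let $\omega=1/k$ and $\rho(t)=\omega/(\omega+t)^2$, and take $F=\prod\rho(t_i)^{1/2}$ on $L\mathcal R_k$. Put $x=L-\sum_{i\le k}t_i$, $y=x+t_k$ and $z=\log(1+ky)$. By scaling, $M_k\ge M^*$ will follow from
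\begin{equation}\label{eq:Goal}
k\|G\|^2-LM^*\|F\|^2\ge0.
\end{equation}
Since $L+1-x=\sum_i(\omega+t_i)$, symmetry shows that for any bounded $U$,
\[
\int F^2(L+1-x)U(x)=k\int F^2(\omega+t_k)U(x).
\]
Put $V(x)=(L+1-x)U(x)-LM^*$. The left side of \eqref{eq:Goal} is then the integral over $L\mathcal R_{k-1}$, against $\prod_{i<k}\rho(t_i)$, of
\begin{equation}\label{eq:Pointwise}
z^2-\int_0^y\frac{U(y-t)}{\omega+t}\,dt+\int_0^y\frac{\omega V(y-t)}{(\omega+t)^2}\,dt.
\end{equation}
We show that \eqref{eq:Pointwise} is non-negative for $0\le y\le L$ when $U(x)=A-B\sqrt x$, with the following constants. Here $C=V(0)$.
\[
\begin{array}{c|ccccc}
k&M^*&L&A&B&C\\\hline
1520&7.105&7&9.76&2.61&28.345\\
480&5.98&5.8&8.06&2.02&20.124\\
270&5.42&5.25&7.2&1.75&16.545
\end{array}
\]
For $z\le1/2$ this is immediate, since then $U\le A$, $V\ge C-1\ge2A$ and $\omega/(\omega+t)\ge1/2$.

For $z\ge1/2$, put $w=\sqrt{y+\omega}=e^{z/2}/\sqrt k$ and substitute $\omega+t=w^2\zeta$, so that $e^{-z}\le\zeta\le1$. We use $(1-\zeta)^{1/2}\le1-\zeta/2$, $(1-\zeta)^{3/2}\ge1-3\zeta/2$ and
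\[
\int_{e^{-z}}^1\frac{\sqrt{1-\zeta}}\zeta\,d\zeta\ge z-c_1,\qquad c_1=2-2\log2.
\]
These show that \eqref{eq:Pointwise} is at least
\begin{align*}
f(z)={}&z^2-Az+C(1-e^{-z})-Aw^2+Bw(z-c_1-L-1+w^2)\\
&+\frac1k\Bigl(A(1+z)+\frac{B(L+1)(2+z)}{2w}-\frac{Bw(2+3z)}2\Bigr).
\end{align*}
Write $\ell=\log k$. Direct evaluation gives the following lower bounds for $f$ at the listed points, and for $f'(\ell+\frac12)$.
\[
\begin{array}{c|cccccccc|c}
k&\frac12&\ell-4&\ell-2&\ell-\frac32&\ell-1&\ell-\frac12&\ell&\ell+\frac12&f'\\\hline
1520&6.3&4.1&0.41&0.15&0.073&0.081&0.084&0.077&0.10\\
480&3.9&3.9&0.51&0.19&0.069&0.066&0.086&0.081&0.01\\
270&2.9&3.4&0.55&0.22&0.091&0.086&0.12&0.13&0.03
\end{array}
\]
We have $f''=2-Ce^{-z}-Aw^2+BwQ/4$, where
\[
Q=z+3-c_1-L+9w^2+\tfrac12(L+1)(z-2)e^{-z}-\frac{14+3z}{2k}.
\]
For $z\le\ell+\frac12$ we have $w\le e^{1/4}$ and $Q\le2\log w+3+9w^2\le14.3w$, so $f''\le2$. Hence $f>0$ between two points $z_1<z_2$ of this range whenever $\sqrt{f(z_1)}+\sqrt{f(z_2)}>z_2-z_1$. This holds for all consecutive points in the table.

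For $\ell+\frac12\le z\le\log(1+kL)$ we have $w\ge e^{1/4}$ and
\[
f''\ge1.96-Aw^2+\tfrac14B(3.1w+9w^3)>0.
\]
So $f$ is increasing there, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Divisor}]
We again suppress arbitrarily small errors. Choose a smooth $F$ with $\|F\|=1$, supported in the interior of $(1-\delta)(1+\vartheta)\mathcal R_k$, by rescaling a near-extremal function for $M_{k,\vartheta}$. Define $\nu$ and $\nu_l$ as before. Let $f$ be smooth and supported on $[0,\delta]$, with $\int f^2=1$ and $\int tf'(t)^2dt=3/(2\delta)$. A smoothed multiple of $(1-t/\delta)_+$ has these properties. Put $\nu_0=\int f(t)s_t(n+h_0)\,dt$. We apply Lemma \ref{lmm:Sieve} to the $k+1$ shifts $h_0,\dots,h_k$, with $\mathcal B^{k+1}$ in the definition of $\E$. Its proof does not need $n_0+h_0$ to be coprime to $W$. In particular $\E\nu_0^2\nu^2=1$.

For the primes we follow \cite[Theorem 26]{Polymath}. Let $G_l^*$ be a smooth approximation to the restriction of $G_l$ to $(1-\delta)(1-\vartheta)\mathcal R_{k-1}$, supported in that set. Put $\nu_l^*=\int G_l^*\prod_{i\ne l}s_{t_i}(n+h_i)$. When $n+h_l$ is prime we have $\nu^2\ge2\nu_l\nu_l^*-(\nu_l^*)^2$. After multiplying by $\nu_0^2$, the variables have sum less than $2(1-\delta)+2\delta=2$. So Lemma \ref{lmm:Sieve}(ii) gives
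\[
\E X\nu_0^2\nu^2\ge\frac14\sum_l\int\bigl(2G_lG_l^*-(G_l^*)^2\bigr)=\frac{(1-\delta)M_{k,\vartheta}}4.
\]

Let $\psi\ge0$ be smooth, with support extending only slightly beyond $[0,4\sigma]$, and put $T_\psi=\sum_{d\mid m(n)}\mu(d)^2\psi(\log_Rd)$. We have $4\sigma+2(1-\delta)(1+\vartheta)+2\delta\le4$, and $F$ is supported in the interior of its simplex. So Lemma \ref{lmm:Sieve}(i) applies to $T_\psi\nu_0^2\nu^2$. The entry $n+h_0$ carries the signs $(-,-,+)$. After removing $w_1w_2$, its factor is
\[
\frac{w_{13}w_{23}}{w_{12}w_3w_{123}}=\frac1{w_{12}}+\frac{w_1w_2}{w_{12}w_3w_{123}}.
\]
Therefore
\[
\E T_\psi\nu_0^2\nu^2=\psi(0)+\iiint f'(x+z)^2\psi(y+z)\,dx\,dy\,dz\le\psi(0)+\frac3{2\delta}\int\psi.
\]
Taking $\psi=1$ on an interval slightly longer than $[0,4\sigma]$ gives $\E T\nu_0^2\nu^2\le1+6\sigma/\delta$.

Now take instead $\mathbf 1_{[0,\epsilon]}\le\psi\le\mathbf 1_{[0,2\epsilon]}$, and consider $T_\psi-1$. This shows that the $n$ for which $m(n)$ has a prime factor below $R^\epsilon$ have total weight $O(\epsilon/\delta)$. There are $O(NR^{-\epsilon})$ values of $n$ for which the square of a larger prime divides $m(n)$, and each has weight $N^{o(1)}$. So we may restrict to square-free $m(n)$. By \eqref{eq:DivisorCondition}, the restricted average of $(X-1-T/T_0)\nu_0^2\nu^2$ is positive, which proves the proposition.
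\end{proof}

\begin{thebibliography}{99}
\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, On limit points of the sequence of normalized prime gaps, \emph{Proc. Lond. Math. Soc.} 113 (2016), 515--539.
\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, Primes in arithmetic progressions to large moduli, \emph{Acta Math.} 156 (1986), 203--251.
\bibitem{Tables} T. Engelsma, A. V. Sutherland et al., Narrow admissible tuples, \url{https://math.mit.edu/~primegaps/}.
\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Y\i ld\i r\i m, Small gaps between products of two primes, \emph{Proc. Lond. Math. Soc.} 98 (2009), 741--774.
\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y\i ld\i r\i m, Primes in tuples I, \emph{Ann. of Math.} 170 (2009), 819--862.
\bibitem{GY} D. A. Goldston and C. Y. Y\i ld\i r\i m, Higher correlations of divisor sums related to primes III, \emph{Proc. Lond. Math. Soc.} 95 (2007), 653--686.
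\bibitem{GKM} A. Granville, D. Koukoulopoulos and J. Maynard, Sieve weights and their smoothings, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 1089--1177.
\bibitem{HB} D. R. Heath-Brown, Almost-prime $k$-tuples, \emph{Mathematika} 44 (1997), 245--266.
\bibitem{Lewulis} P. Lewulis, Clusters of primes revisited, arXiv:2610.41113.
\bibitem{LiPan} H. Li and H. Pan, Bounded gaps between primes of a special form, \emph{Int. Math. Res. Not.} (2015), no. 23.
\bibitem{MaynardII} J. Maynard, Bounded length intervals containing two primes and an almost-prime II, \emph{J. Number Theory} 154 (2015); arXiv:1306.0948.
\bibitem{Maynard} J. Maynard, Small gaps between primes, \emph{Ann. of Math.} 181 (2015), 383--413.
\bibitem{Motohashi} Y. Motohashi, An induction principle for the generalization of Bombieri's prime number theorem, \emph{Proc. Japan Acad.} 52 (1976), 273--275.
\bibitem{Pintz} J. Pintz, Polignac numbers, conjectures of Erd\H os on gaps between primes, arithmetic progressions in primes, and the bounded gap conjecture, arXiv:1305.6289.
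\bibitem{Polymath} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \emph{Res. Math. Sci.} 1 (2014), Art. 12.
\bibitem{Roeling} M. P. Roeling, NeuralCert: certified computational discovery of extremal mathematical constructions, arXiv:2609.30296.
\bibitem{Stadlmann} J. Stadlmann, Bounded gaps between primes, arXiv:2608.31126.
\bibitem{Zhang} Y. Zhang, Bounded gaps between primes, \emph{Ann. of Math.} 179 (2014), 1121--1174.
\end{thebibliography}
\end{document}
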